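\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\hspace{1mm}}
\newcommand{\proof}{\smallskip\noindent{\bf Proof.}\hspace{1mm}}
\newcommand{\qed}{\ \vrule height5pt width4pt depth0pt\medskip}

\begin{document}
\title{Integrable deformations of a spiral polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adler's recutting is solved for polygons in $\R^m$ closed up to a similarity of ratio $q\ne1$, in every dimension. We find a complete set of meromorphic first integrals, the asymptotics of every orbit, and explicit connection formulas, which yield an elliptic deformation of recutting. We also prove that every rational integral depends algebraically on two characteristic polynomials.
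\end{abstract}

\section{Recuttings of the spiral polygon}
Let $v_j\in\R^m$, $j\in\Z$, $m\ge2$, be the vertices of a broken line with nonzero sides $a_j=v_j-v_{j-1}$. Write $l_j=|a_j|$ and $u_j=a_j/l_j$. The recutting $r_k$ \cite{a1,a2} replaces $v_k$ by its mirror image in the perpendicular bisector of $v_{k-1}v_{k+1}$. In terms of the sides,
\begin{equation}\label{rk}
r_k:\ (a_k,a_{k+1})\mapsto(\rho_d a_{k+1},\rho_d a_k),\qquad d=a_k+a_{k+1},\qquad \rho_d y=2\frac{\s{y}{d}}{|d|^2}\,d-y .
\end{equation}
If $l_k=l_{k+1}$, this is the identity (by convention when $d=0$). We shall use Adler's relations \cite[Corollary 2]{a2}
\begin{equation}\label{rel}
r_k^2=(r_kr_{k+1})^3=(r_ir_k)^2=1,\qquad |i-k|>1 .
\end{equation}
When some of the lengths involved coincide, they follow at once from $r_k^2=1$.

For closed polygons Adler found a zero curvature representation and a set of invariants. He asked whether another boundary condition is integrable, and suggested a relation to Painlev\'e equations. Tabachnikov and Tsukerman \cite{tt} connected recutting with the discrete bicycle transformation. Izosimov \cite{iz} proved complete integrability for planar polygons which are closed, or closed up to an isometry. For planar $N$-gons closed up to a similarity he found a cluster Poisson structure. He remarked that in this case he knew no integrals except the conjugacy class of the monodromy and, for even $N$, the sum of the angles at every second vertex.

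This paper treats the similarity case in all dimensions. Fix $N\ge3$, $0<q<1$ and an orthogonal matrix $A$. A {\em spiral polygon} is a broken line, taken up to translation, with
\begin{equation}\label{cl}
a_{j+N}=qAa_j .
\end{equation}
The case $q>1$ reduces to this one by reversing the numbering. Let $R_k$ be the product of all $r_i$ with $i\equiv k\pmod N$. Let $G$ be the group generated by the $R_k$ and the shift $T:a_j\mapsto a_{j+1}$.

We construct an explicit change of variables which turns all recuttings into permutations of the sides. It gives integrals that separate the orbits of polygons with distinct side lengths (Section 2). The directions of the sides of every spiral polygon move asymptotically quasi-periodically (Section 3). The asymptotic data are expressed through the integrals by $q$-products and theta functions (Section 4). Finally, there are no new rational integrals (Section 5). In the plane, therefore, the list in \cite{iz} is complete among rational functions, while transcendental functions supply all the missing integrals.

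Several ideas have precedents. The finite version of our change of variables is the standard linearization of involutive Yang--Baxter maps \cite{ess}. Infinite refactorizations were studied for totally positive loops in \cite{lp}. Our integrals play the role of Birkhoff's connection data \cite{bi}, whose preservation defines $q$-Painlev\'e equations \cite{js}; see \cite{kny} for the related Weyl group actions. Factorization of connection matrices along asymptotic regimes was found for $q$-Painlev\'e VI by Mano \cite{ma} and developed in \cite{ors,ro}. Lin, Tang and Xu \cite{ltx} obtain an iterated factorization of this kind for linear $q$-difference systems of degree one. Our linear problem is orthogonal, with arbitrary rank and arbitrarily many poles, and compactness of its real form gives statements about all initial data. None of these results is used in the proofs.

Three elementary properties will be needed.
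\begin{enumerate}
\item By (\ref{rel}), the action of $G$ comes from the group $\Z^N\rtimes S_N$ of bijections of $\Z$ commuting with $j\mapsto j+N$. This group permutes the lengths. We call a polygon {\em nonresonant} if all its lengths are distinct, that is, $l_i/l_j\notin q^{\Z}$ for $1\le i<j\le N$.
\item Recutting preserves $a_k+a_{k+1}$. Hence a side that changes places with a side of length $l$ is altered by at most $2l$.
\item Recutting preserves $\rho_{a_k}\rho_{a_{k+1}}$, because a product of three reflections of a plane is an involution. Put
\begin{equation}\label{Ak}
A_k(u)=A\rho_{u_1}\cdots\rho_{u_k},\qquad A_0=A .
\end{equation}
The shift replaces $A_N$ by a conjugate matrix. Thus the characteristic polynomial of $A_N$ is invariant under $G$.
\end{enumerate}

\section{First integrals}
Apply $r_j,r_{j+1},\dots,r_{n-1}$ in turn. This drags the side $a_j$ through $a_{j+1},\dots,a_n$ to the place $n$. Denote its final value by $b_j^n$, with $b_n^n=a_n$.

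Each step is a M\"obius transformation of the direction, as in \cite{tt}. Identify a unit vector $u$ with the line spanned by $(1,u)$, which is null for the Lorentz form $y_0^2-|y|^2$ on $\R^{1+m}$. For $|w|\ne1$ put
\begin{equation}\label{M}
M(w)(y_0,y)=(\kappa-y_0,\ y+\kappa w),\qquad \kappa=\frac{2(y_0+\s{y}{w})}{1-|w|^2}.
\end{equation}
Substitution shows that $M(w)$ is a symmetric matrix, preserves the Lorentz form and takes $u$ to $\rho_{u+w}u$. So when a side of length $l$ is dragged through $a$, its direction is transformed by $M(a/l)$.

For a unit vector $\xi$, the matrix $M(t\xi)$ has eigenvalues $\bigl(\frac{1+t}{1-t}\bigr)^{\pm1}$ on $(1,\pm\xi)$ and is the identity on $\xi^\perp$. Write $\sigma={\rm diag}(-1,I)$, and $\hat C={\rm diag}(1,C)$ for orthogonal $C$. Then $M(0)=I$ and
\begin{equation}\label{Mp}
M(-w)=\sigma M(w)\sigma,\qquad M(Cw)=\hat CM(w)\hat C^{-1},\qquad M(t\xi)=-M(\xi/t)\hat\rho_\xi .
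\end{equation}

The first result requires no periodicity.

\st{Proposition 1.} {\em Let the lengths $l_j$ be distinct and $\sum_{j>0}l_j<\infty$. Then the limits $b_j=\lim_{n\to\infty}b_j^n$ exist. The map $J:(a_j)\mapsto(b_j)$ is a homeomorphism of the product of the spheres $|a_j|=l_j$ onto itself. It conjugates $r_k$ to the transposition of $b_k$ and $b_{k+1}$.}

\proof
Put $\delta_n=2\sum_{i>n}l_i$. By property 2 the limits exist and $|b_j-b_j^n|\le\delta_n$, so $J$ is continuous.

Consider the effect of $r_k$ on the $b_j^n$, where $k<n$. Nothing changes for $j>k+1$. The new $b_{k+1}^n$ is the old $b_k^n$ by definition, and conversely because $r_k^2=1$. For $j<k$, dragging a side through $a_k,a_{k+1}$ gives the same result before and after their recutting. Indeed, on three sides $r_2r_1r_2=r_1r_2r_1$, and the last $r_1$ does not touch the third place. Thus $r_k$ transposes $b_k^n$ with $b_{k+1}^n$, and the same holds in the limit.

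Since $b_j$ involves only the $a_i$ with $i\ge j$, it suffices to prove bijectivity on each half-line of indices, say $j\ge1$. The map $J_n:(a_1,\dots,a_n)\mapsto(b_1^n,\dots,b_n^n)$ is triangular, with M\"obius maps on the diagonal. Hence it is a homeomorphism.

For $n'>n$, move the block $a_1,\dots,a_n$ through $a_{n+1},\dots,a_{n'}$. We obtain sides $a_1',\dots,a_n'$ in the last $n$ places, with $|a_j'-a_j|\le\delta_n$. The permutation rule gives $J_n(a_1',\dots,a_n')=(b_1^{n'},\dots,b_n^{n'})$. Letting first $n'$ and then $n$ tend to infinity, we get the inversion formula
\[
a_j=\lim_{n\to\infty}\bigl(J_n^{-1}(b_1,\dots,b_n)\bigr)_j .
\]
So $J$ is injective. Given any $b$, take a broken line beginning with $J_n^{-1}(b_1,\dots,b_n)$. The first $n$ components of its image are within $\delta_n$ of $b_1,\dots,b_n$. The image of $J$ is therefore dense. It is also compact, so $J$ is onto.
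\qed

\st{Corollary 1.} {\em The map $J$ is a bijection of the set of nonresonant spiral polygons, and conjugates the action of $G$ to permutations of the sides. Two such polygons lie on the same orbit if and only if their sets $\{b_j:j\in\Z\}$ coincide. The functions $b_j$ extend meromorphically to complex $a_1,\dots,a_N$ with all $\s{a_i}{a_i}\ne0$.}

\proof
The map $J$ commutes with the shift and with similarities. Being injective, it gives $b_{j+N}=qAb_j$ exactly when (\ref{cl}) holds. By continuity $R_k$ acts as a product of transpositions. If two sets $\{b_j\}$ coincide, their numberings differ by a bijection commuting with $j\mapsto j+N$, which is realized in $G$.

Put $\beta_i=\s{a_i}{a_i}$. By (\ref{M}), $b_j$ is the limit of $y/y_0$, where $(y_0,y)$ starts at $(1,a_j)$ and undergoes the maps
\[
(y_0,y)\mapsto(\kappa-y_0,\ y+\kappa a_i),\qquad \kappa=\frac{2(\beta_jy_0+\s{y}{a_i})}{\beta_j-\beta_i},\qquad i=j+1,j+2,\dots
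\]
These maps are rational in the sides. They tend to the identity geometrically, uniformly on compact subsets of the complex domain in the statement. Hence their product is meromorphic there.
\qed

Thus a nonresonant orbit is an unordered collection of $N$ points of the Hopf manifold $(\R^m\setminus0)/\langle qA\rangle$. Every collection whose radii are distinct modulo $q^{\Z}$ occurs. A generating function for scalar integrals is
\[
\sum_{j\in\Z}\frac{l_j^2}{|b_j-y|^4},\qquad y\in\R^m\setminus0 .
\]
Its singularities in $y$ determine the orbit.

\section{Asymptotic motions of the polygon}
For $0<k<N$ define $B_k\in G$ as follows. In each period exchange the blocks $a_1,\dots,a_k$ and $a_{k+1},\dots,a_N$ by $k(N-k)$ recuttings, and then apply $T^{N-k}$. Also put $B_0=T^N=qA$. These elements generate the translation subgroup $\Z^N$, so they commute; they are transfer maps in the sense of \cite{ve}. The map $B_k$ multiplies $l_{k+1},\dots,l_N$ by $q$. In the nonresonant case it multiplies $b_{k+1},\dots,b_N$ by $qA$ and fixes $b_1,\dots,b_k$.

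The action on the directions $u\in\Sigma=(S^{m-1})^N$ depends on the ratios $\varepsilon_i=l_{i+1}/l_i$, $0<i<N$. For $k>0$, the map $B_k$ multiplies $\varepsilon_k$ by $q$ and keeps the other ratios. An exchange of two sides with directions $u,w$ and length ratio $t$ is
\begin{equation}\label{ex}
(u,w)\mapsto(\rho_{u+tw}w,\ \rho_{u+tw}u).
\end{equation}
This is analytic for $|t|<1$ and equals $(\rho_uw,u)$ at $t=0$. Consequently $B_k$ is analytic in $(\varepsilon,u)$ near $\varepsilon=0$, and at $\varepsilon=0$ it becomes
\[
F_k(u)=(u_1,\dots,u_k,\ A_ku_{k+1},\dots,A_ku_N),\qquad A_k=A_k(u).
\]
The map $F_k$ fixes $A_j$ for $j\le k$ and conjugates $A_j$ by $A_k$ for $j\ge k$. It follows that the $F_k$ commute and that
\begin{equation}\label{free}
\bigl(F_1^{n_1}\cdots F_{N-1}^{n_{N-1}}u\bigr)_j=A_1^{n_1}\cdots A_{j-1}^{n_{j-1}}u_j .
\end{equation}
Put $B=B_1\cdots B_{N-1}$ and $F=F_1\cdots F_{N-1}$. Write $u(x)$ for the directions of a polygon $x$.

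\st{Proposition 2.} {\em For every spiral polygon $x$ the limit
\[
\xi=\Omega(x)=\lim_{n\to\infty}F^{-n}u(B^nx)
\]
exists. For any fixed lengths, $\Omega$ is a $C^1$ diffeomorphism of $\Sigma$. Moreover $\Omega B_k=F_k\Omega$ for $0<k<N$. As all $n_k$ tend to $+\infty$, with $A_k=A_k(\xi)$,
\begin{equation}\label{as}
u_j\bigl(B_1^{n_1}\cdots B_{N-1}^{n_{N-1}}x\bigr)=A_1^{n_1}\cdots A_{j-1}^{n_{j-1}}\xi_j+O\bigl(q^{\min n_k}\bigr).
\end{equation}}

\proof
First let $\varepsilon\in[0,\varepsilon_0]^{N-1}$ with $\varepsilon_0$ small. Denote the action of $B$ on $\Sigma$ by $B_{(\varepsilon)}$. Then
\[
F^{-n}B^n=\Delta_{n-1}\cdots\Delta_0,\qquad \Delta_n=F^{-n-1}B_{(q^n\varepsilon)}F^n .
\]
The matrices in (\ref{free}) are orthogonal. Hence the first derivatives of $F^{\pm n}$ on $\Sigma$ are $O(n+1)$ and the second derivatives are $O((n+1)^2)$. Also $B_{(\varepsilon)}-F=O(|\varepsilon|)$ in the $C^1$ norm. Therefore $\Delta_n-{\rm id}$ and its $u$-derivative are $O((n+1)^3q^n|\varepsilon|)$, while its $\varepsilon$-derivative is $O((n+1)q^n)$.

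These bounds are summable. So the compositions converge, in $C^1$ with respect to $(\varepsilon,u)$, to a map $\Omega_\varepsilon$ with
\begin{equation}\label{near}
\|\Omega_\varepsilon-{\rm id}\|_{C^1(\Sigma)}=O(|\varepsilon|).
\end{equation}
For small $\varepsilon_0$ this map is a diffeomorphism, and its inverse is Lipschitz in $(\varepsilon,u)$. For arbitrary lengths use $\Omega_\varepsilon=F^{-n}\Omega_{q^n\varepsilon}B^n$ with $n$ large. Here $B^n$ is a diffeomorphism, since every recutting is one when the lengths are fixed.

Next, $u(B^nB_kx)=F_ku(B^nx)+O(q^n)$. Applying $F^{-n}$ multiplies the error by $O(n)$, so in the limit $\Omega B_k=F_k\Omega$. Together with (\ref{free}) and (\ref{near}), this gives (\ref{as}).
\qed

The same description holds for any element of the group.

\st{Corollary 2.} {\em Let $\gamma\in G$ and let $x$ be any spiral polygon. As $n\to+\infty$, the directions of the sides of $\gamma^{N!\,n}x$ differ by $O(q^n)$ from a quasi-periodic sequence, that is, from the values of a continuous function along the powers of an element of a compact abelian group.}

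\proof
The translation $\gamma^{N!}$ equals $w^{-1}B_0^{\nu_0}\cdots B_{N-1}^{\nu_{N-1}}w$ for some $w\in G$, with $\nu_k\ge0$ for $k>0$. Replacing $w$ by $B^{n_0}w$, we may assume that the ratios $\varepsilon$ of $wx$ are small. Put $\xi=\Omega(wx)$. The directions of $w\gamma^{N!\,n}x$ are the image under $\Omega_{\varepsilon(n)}^{-1}$ of the sequence
\[
\bigl(A_0^{n\nu_0}A_1^{n\nu_1}\cdots A_{j-1}^{n\nu_{j-1}}\xi_j\bigr)_{j=1}^N .
\]
Here $\varepsilon(n)=\varepsilon(\infty)+O(q^n)$, so we may replace $\varepsilon(n)$ by its limit.

It remains to apply the fixed word $w^{-1}$. In each of its recuttings the length ratio is either independent of $n$ or tends geometrically to $0$ or $\infty$. By (\ref{ex}), each recutting is within $O(q^n)$ of a fixed smooth map of $\Sigma$.
\qed

\section{Connection formulas}
We now relate the asymptotic data $\xi$ to the directions $\eta_k=b_k/l_k$. The building block is a spiral with one side per period. For an orthogonal matrix $C$ and a unit vector $\xi$, put $C'=C\rho_\xi$ and
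\begin{align*}
p(C,\xi)&=\cdots M(q^2C^2\xi)\,M(qC\xi)\,(1,\xi),\\
P_{C,\xi}(\tau)&=\cdots M(\tau q^2C^2\xi)\,M(\tau qC\xi)\cdot M(\xi/\tau)\cdot M(qC'^{-1}\xi/\tau)\,M(q^2C'^{-2}\xi/\tau)\cdots .
\end{align*}
Both products converge. For complex $\tau$ the scalar product in (\ref{M}) is extended bilinearly.

Let $\Phi_C(\xi)$ be the unit vector corresponding to the null vector $p(C,\xi)$. It is the vector $b_0$ of the broken line $a_j=(qC)^j\xi$. The argument of Corollary 1, with period one, shows that $\Phi_C$ is a bijection of the sphere. It is real analytic. Both $\Phi$ and $P$ are equivariant under $(C,\xi)\mapsto(gCg^{-1},g\xi)$ for orthogonal $g$.

Put $L_s(\tau)=M(\tau q^s\xi)\hat C^{-1}$. By (\ref{Mp}), $-L_{-s}(\tau)=M(q^s\xi/\tau)\hat C'^{-1}$. Hence, as $h,h'\to\infty$,
\begin{equation}\label{lim}
\begin{gathered}
\hat C^hL_h(1)\cdots L_1(1)\,(1,\xi)\to p(C,\xi),\\
(-1)^{h'}\hat C^hL_h(\tau)\cdots L_{1-h'}(\tau)\hat C'^{h'}\to P(\tau).
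\end{gathered}
\end{equation}
The matrix $P$ is meromorphic on $\C\setminus0$, with simple poles at $\pm q^{\Z}$, and
\begin{equation}\label{Pp}
\begin{gathered}
P(q\tau)=-\hat C^{-1}P(\tau)\hat C',\qquad P(-\tau)=\sigma P(\tau)\sigma,\\
\mathop{\rm res}_{\tau=1}P=p\,p'^{\,t},\qquad p=p(C,\xi),\quad p'=p(C'^{-1},\xi).
\end{gathered}
\end{equation}
The first identity follows from (\ref{lim}) and the second from (\ref{Mp}). For the third, note that $M$ is symmetric and that $M(\xi/\tau)$ has residue $(1,\xi)(1,\xi)^t$.

\st{Proposition 3.} {\em Let $x$ be nonresonant, $\xi=\Omega(x)$, $A_i=A_i(\xi)$ and $P_i=P_{A_{i-1},\xi_i}$. Then
\begin{equation}\label{con}
\eta_k=P_1(l_1/l_k)\cdots P_{k-1}(l_{k-1}/l_k)\,\Phi_{A_{k-1}}(\xi_k),\qquad k=1,\dots,N,
\end{equation}
where the matrices act as M\"obius maps. These equations determine $\xi_1,\dots,\xi_N$ successively.}

\proof
Let $n=2h$, and put $X_0=I$, $X_i=A_1^n\cdots A_i^n$. The first $N$ sides of $B^nx$ have lengths $q^{n(i-1)}l_i$. By (\ref{as}) their directions are $u_i=X_{i-1}\xi_i+O(q^n)$. Induction on $i$ gives
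\[
A_i(u)=X_iA_iX_i^{-1}+O(q^n).
\]
Drag the $k$-th side of $B^nx$ to infinity. By Corollary 1 its direction tends to $A^{n(k-1)}\eta_k$. We compute this limit in a second way.

Let $A^\nu y_\nu$ be the direction after the side with number $(\nu+1)N$ has been passed. Then $y_0=X_{k-1}\xi_k+O(q^n)$ and
\[
y_\nu=M(t_Nu_N)\cdots M(t_1u_1)\hat A^{-1}y_{\nu-1},\qquad t_j=q^{\nu-n(k-j)}\,l_j/l_k .
\]
Divide the steps $1\le\nu\le n(k-1)+h$ into stages $i=k,k-1,\dots,1$. Stage $i$ consists of $\nu=n(k-i)+s$ with $-h<s\le h$; for $i=k$ only $s\ge1$ occurs.

During stage $i$ the factors with $j>i$ are $I+O(q^h)$. By (\ref{Mp}), those with $j<i$ are $-\hat\rho_{u_j}+O(q^h)$. Thus, up to sign and an error $O(q^h)$, the step is
\[
\hat X_{i-1}L_s(l_i/l_k)\hat X_{i-1}^{-1},
\]
where $L_s$ is formed from $(A_{i-1},\xi_i)$. We have $\|M(t\xi)\|=(1+t)/|1-t|$ for $t>0$. By nonresonance, the product of the norms of all these steps is bounded independently of $n$. The total error is therefore $O(nq^h)$.

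Put $Y_i=X_iA_i^{-h}$, so that $Y_0=A^{-h}$ and $Y_i=X_{i-1}A_i^h$ for $i>0$. By (\ref{lim}), stage $k$ takes $y_0$ to $Y_{k-1}\Phi_{A_{k-1}}(\xi_k)+o(1)$. Each stage $i<k$ acts as $\hat Y_{i-1}P_i(l_i/l_k)\hat Y_i^{-1}+o(1)$. The product telescopes. After the step $\nu=n(k-1)+h$, the direction is $A^{n(k-1)}$ times the right side of (\ref{con}), up to $o(1)$. The remaining sides change it by $O(q^h)$. Multiplying by $A^{-n(k-1)}$ and letting $h\to\infty$ proves (\ref{con}).

The last assertion holds because each $\Phi_C$ is bijective.
\qed

All the ingredients of (\ref{con}) have closed forms, of the kind familiar from basic hypergeometric series \cite{gr}. Put $\varphi(s)=(1+s)/(1-s)$ and
\begin{gather}
f(s)=\s{\xi}{\varphi(sC)\xi}=\frac{\det(1+sC')}{\det(1-sC)},\qquad
K(s)=\prod_{n\ge0}\varphi(q^{2n}s)\,f(q^{2n+1}s),\label{f}\\
Z(s)=\lim_{h\to\infty}\sum_{|n|\le h}\varphi(q^{2n}s),\qquad
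\Theta(s)=\prod_{n\ge0}(1-q^{2n}s)(1-q^{2n+2}/s).\notag
\end{gather}
The two forms of $f$ agree because $1+sC'=1-sC+2sC\xi\xi^t$. For $|s|<1$ we have ${\rm Re}\,f(s)>0$. So $K$ has no zeros in the unit disc, and $K(qC)$ is invertible.

On the orthogonal complement of the span of the vectors $C^n\xi$ we have $C'=-C$ and $P=I$. It is therefore enough to consider cyclic vectors $\xi$.

\st{Proposition 4.} {\em Let $\xi$ be cyclic for $C$, and put $\eta=\Phi_C(\xi)$.

{\rm(a)} We have $p(C,\xi)=(p_0,K(qC)\xi)$ with $p_0=f(q)K(q^2)$. Thus $\eta=K(qC)\xi/p_0$.

{\rm(b)} The eigenvalues of $-C'$ are the zeros on the unit circle of the elliptic function
\begin{equation}\label{ell}
\s{\eta}{Z(sC)\eta}-Z(s/q)-1 .
\end{equation}
Hence $C$ and $\eta$ determine $f$ and $K$, and then $\xi=p_0K(qC)^{-1}\eta$.

{\rm(c)} Let $\hat Ce=\alpha e$ and $\hat C'e'=\alpha'e'$, where each of $e,e'$ lies in $\C\oplus0$ or in $0\oplus\C^m$. Put $\delta=0$ if they lie in the same summand and $\delta=1$ otherwise. Then
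\[
e^*P(\tau)e'=2\tau^\delta\,\frac{\Theta'(1)\,\Theta(\tau^2/\mu)}{\Theta(1/\mu)\,\Theta(\tau^2)}\,(e^*p)(p'^{\,t}e'),\qquad \mu=-q^{-\delta}\alpha'/\alpha .
\]}

\proof
(a) Let $\kappa_j$ be the number $\kappa$ in (\ref{M}) at the factor $M(q^jC^j\xi)$ of $p$, and put $\kappa_0=1$. Just before this factor is applied,
\[
y_0=\sum_{i<j}(-1)^{j-1-i}\kappa_i,\qquad y=\sum_{i<j}\kappa_iq^iC^i\xi .
\]
The definition of $\kappa$ gives, for all $j\ge0$,
\[
(1-q^{2j})\kappa_j=2\sum_{i<j}\kappa_i\Bigl((-1)^{j-1-i}+q^{i+j}\s{\xi}{C^{j-i}\xi}\Bigr).
\]
Summing with the weights $s^j$, we find that $\sum\kappa_js^j$ satisfies
\begin{equation}\label{K}
K(s)=\varphi(s)f(qs)K(q^2s),\qquad K(0)=1 .
\end{equation}
So this series equals the product in (\ref{f}), and $y\to K(qC)\xi$. Finally $\kappa_j\to2p_0$. Abel's theorem gives $2p_0=\lim_{s\to1}(1-s)K(s)=2f(q)K(q^2)$.

(b) Put $E(s)=f(s)K(qs)K(q/s)$. Both $f$ and $\varphi$ change sign under $s\mapsto1/s$. Together with (\ref{K}), this gives $E(q^2s)=E(s)$ and $E(1/s)=-E(s)$.

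In the annulus $q\le|s|<1/q$, the function $E$ has simple poles at $s=1/\alpha$, where $\alpha$ is an eigenvalue of $C$, and at $s=q$. By (a), the principal parts are those of $p_0^2|\eta_\alpha|^2\varphi(s\alpha)$ and $-p_0^2\varphi(s/q)$. Here $\eta_\alpha$ is the projection of $\eta$ to the eigenspace.

Since $Z(q^2s)=Z(s)+2$ and $Z(1/s)=-Z(s)$, the function (\ref{ell}) is also $q^2$-periodic and odd under $s\mapsto1/s$. It has the same principal parts as $E/p_0^2$, so the two coincide. On the unit circle the zeros of $E$ are those of $f$. As $\xi$ is cyclic, $f$ has $m$ distinct poles, and there is no cancellation in the quotient (\ref{f}). This proves (b).

(c) The absence of cancellation means that $C$ and $-C'$ have no common eigenvalue. Hence $\mu\notin q^{2\Z}$ in all cases. By (\ref{Pp}), $\tau^{-\delta}e^*P(\tau)e'$ is a function of $\tau^2$ which is multiplied by $\mu$ under $\tau\mapsto q\tau$. The proposed expression has the same multiplier and the same principal parts. The difference is holomorphic on $\C\setminus0$ with multiplier $\mu\notin q^{2\Z}$, so all its Laurent coefficients vanish.
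\qed

Each Weyl chamber of translations has its own asymptotic data $\Omega(wx)$, $w\in S_N$. They are obtained from (\ref{con}) by permuting the pairs $(l_k,\eta_k)$. The passage between chambers is a product of the maps ${\cal R}_k=\Omega R_k\Omega^{-1}$, $0<k<N$, which act on lengths and directions and satisfy (\ref{rel}). Each of them is an interaction of two neighbouring sides.

\st{Corollary 3.} {\em For nonresonant lengths let $\tilde\xi={\cal R}_k\xi$, $C=A_{k-1}(\xi)$ and $\tau=l_k/l_{k+1}$. Then $\tilde\xi_j=\xi_j$ for $j<k$, and
\begin{equation}\label{er}
\begin{aligned}
\Phi_C(\tilde\xi_k)&=P_{C,\xi_k}(\tau)\,\Phi_{C\rho_{\xi_k}}(\xi_{k+1}),\\
\Phi_C(\xi_k)&=P_{C,\tilde\xi_k}(1/\tau)\,\Phi_{C\rho_{\tilde\xi_k}}(\tilde\xi_{k+1}).
\end{aligned}
\end{equation}
There is an orthogonal matrix $g$, depending only on $q,C,\tau,\xi_k,\xi_{k+1}$, such that $\tilde\xi_j=g\xi_j$ for $j>k+1$ and $A_j(\tilde\xi)=gA_j(\xi)g^{-1}$ for $j>k$.}

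\proof
The map $R_k$ transposes $(l_k,\eta_k)$ and $(l_{k+1},\eta_{k+1})$. So the first $k+1$ equations (\ref{con}) give the assertions up to (\ref{er}). Marking the new data by a tilde, put
\[
W(z)=P_k(l_kz)P_{k+1}(l_{k+1}z),\qquad \tilde W(z)=\tilde P_k(l_{k+1}z)\tilde P_{k+1}(l_kz).
\]
We claim that $\Gamma=\tilde W^{-1}W$ is holomorphic at $z_0=1/l_k$.

Near this point $W$ has the form $DMD_1$. Here $M=M(\xi_k/l_kz)$, and $D,D_1$ are holomorphic Lorentz matrices. The matrix $D(z_0)$ takes the line of $n_+=(1,\xi_k)$ to $\Phi_C(\xi_k)$. After a constant rotation taking $\tilde\xi_{k+1}$ to $\xi_k$, we also have $\tilde W=\tilde DM\tilde D_1$. By the second equation (\ref{er}), $\tilde D(z_0)$ takes the line of $n_+$ to the same point. Thus $Q=\tilde D^{-1}D$ preserves this line at $z_0$.

Decompose the space into the line of $n_+$, the subspace $\xi_k^\perp$ and the line of $n_-=(1,-\xi_k)$. The eigenvalues of $M$ on these parts are $\lambda,1,\lambda^{-1}$, where $\lambda$ has a simple pole at $z_0$. In $M^{-1}QM$, the blocks $n_+\to\xi_k^\perp$ and $\xi_k^\perp\to n_-$ of $Q$ are multiplied by $\lambda$. They vanish at $z_0$, because $Q(z_0)$ preserves the line of $n_+$ and its Lorentz complement. The block $n_+\to n_-$ is multiplied by $\lambda^2$. It vanishes to second order, because $Q(z)n_+$ is null. The other blocks stay bounded, and the claim follows.

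The point $1/l_{k+1}$ is treated symmetrically. By (\ref{Pp}), $\Gamma$ is then holomorphic on $\C\setminus0$. Moreover $\Gamma(qz)$ is obtained from $\Gamma(z)$ by multiplying on the left by $\hat A_{k+1}(\tilde\xi)^{-1}$ and on the right by $\hat A_{k+1}(\xi)$. These matrices are orthogonal, so $\Gamma$ is bounded and hence constant.

This constant is a real Lorentz matrix commuting with $\sigma$. Therefore $\Gamma=\pm\hat g$ with $g$ orthogonal, and $A_{k+1}(\tilde\xi)=gA_{k+1}(\xi)g^{-1}$. By equivariance, the vectors $\tilde\xi_j=g\xi_j$ solve the remaining equations (\ref{con}). Their solution is unique.
\qed

At $q=0$ we have $\Phi_C={\rm id}$, $P(\tau)=M(\xi/\tau)$ and $g=I$. Then (\ref{er}) is Adler's map (\ref{rk}) for the sides $\xi_j/l_j$. So (\ref{er}) is an elliptic deformation of recutting which retains the relations (\ref{rel}). It has a dynamical parameter $C$ attached to a vertex. This is a classical counterpart of the appearance of elliptic face models as connection matrices in \cite{fr}. Refactorization of matrix theta functions as a source of Yang--Baxter maps goes back to \cite{od}.

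\section{Rational invariants}
In this section $q$ is fixed and $A$ varies in one connected component of the orthogonal group.

\st{Proposition 5.} {\em Let $H(A,a_1,\dots,a_N)$ be a rational function invariant under all $R_k$, under homotheties, and under the rotations $(A,a)\mapsto(gAg^{-1},ga)$. Then $H$ is algebraic over the field generated by the coefficients of the characteristic polynomials of $A$ and of $A\rho_{a_1}\cdots\rho_{a_N}$.}

\proof
The shift and the reflections produce only finitely many transforms of $H$. Passing to their elementary symmetric functions, we may assume that $H\ne0$ is invariant under $G$ and under all orthogonal transformations.

{\em Step 1: passage to the asymptotic data.} Write $H=U/V$, with $U,V$ homogeneous of the same degree in the sides. Substituting $a_j=l_ju_j$, expand
\[
U=\sum l^\omega U_\omega(A,u),\qquad V=\sum l^\omega V_\omega(A,u).
\]
Choose positive integers $\nu_k$ such that $\gamma=\prod_{k>0}B_k^{\nu_k}$ multiplies the distinct monomials $l^\omega$ which occur by distinct powers of $q$. Let $U_\omega$ and $V_{\omega'}$ be the nonzero terms that dominate under iteration of $\gamma$.

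Given $x$, put $\xi=\Omega(x)$ and choose $n\to\infty$ along which all $A_k(\xi)^{n\nu_k}\to I$. By (\ref{as}), $u(\gamma^nx)\to\xi$. For almost every $(A,x)$ we get
\[
0\ne H(x)=H(\gamma^nx)=l(\gamma^nx)^{\omega-\omega'}\Bigl(\frac{U_\omega}{V_{\omega'}}(A,\xi)+o(1)\Bigr).
\]
This forces $\omega=\omega'$. Thus $H=H_0\circ\Omega$ almost everywhere, where $H_0=U_\omega/V_\omega$.

The rational function $H_0$ does not involve the lengths and is even in each $\xi_j$. It is invariant under orthogonal transformations and under the $F_k$. For almost all lengths it is also invariant, almost everywhere, under the ${\cal R}_k$.

{\em Step 2: $H_0$ is a function of the spectra.} Suppose that $C$ has simple spectrum and $\xi$ is cyclic. Then the zeros of $f$ interlace its poles on the unit circle, so $C'$ also has simple spectrum. Let $c$ and $c'$ be the numbers of pairs of nonreal eigenvalues of $C$ and $C'$. For odd $m$ each matrix has one real eigenvalue. For even $m$ their determinants are opposite, so one has none and the other has two. In both cases $c+c'=m-1$.

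Consider the squared lengths of the projections of $\xi$ to the $m-c$ irreducible invariant subspaces of $C$. They range over a simplex of dimension $m-c-1=c'$. By (\ref{f}), the characteristic polynomial of $C'$ is an injective affine function of them. So the spectrum of $C'$ determines $\xi$ up to an orthogonal matrix commuting with $C$. Also, the map from $\xi$ to the $c'$ eigenangles of $C'$ is a submersion.

Now consider the pairs $(A,\xi)$ such that $A$ has simple spectrum and each $\xi_{k+1}$ is cyclic for $A_k$. They form an open set of full measure. Let $\theta^k$ be the list of eigenangles of $A_k$ in $(0,\pi)$. By induction, $\theta=(\theta^0,\dots,\theta^N)$ is a submersion on this set. Its fibre through $(A,\xi)$ consists of the points
\[
\bigl(gAg^{-1},\ (gg_1\cdots g_{j-1}\xi_j)_j\bigr),
\]
where $g,g_k$ are orthogonal and $g_k$ commutes with $A_k$.

If the angles $\theta^k$ and $\pi$ are rationally independent, the matrices $\pm A_k^n$ are dense in the orthogonal centralizer of $A_k$. By (\ref{free}) and Step 1, $H_0$ is therefore constant on almost every fibre. Since $\theta$ is an open map, it is constant on every fibre where $V_\omega\ne0$. Thus $H_0=\Lambda(\theta)$ there, with $\Lambda$ analytic.

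{\em Step 3: $\Lambda$ does not depend on $\theta^k$ for $0<k<N$.} Fix generic lengths $l_j$, $j\ne k$. Choose a sequence of nonresonant values $\tau=l_k/l_{k+1}\to1$ for which $H_0$ is almost everywhere invariant under ${\cal R}_k$. Put
\[
C=A_{k-1},\qquad P=P_{C,\xi_k},\qquad \zeta_0=\Phi_C(\xi_k),\qquad \eta=\Phi_{A_k}(\xi_{k+1}).
\]
For $g=\pm A_k^n$, let $\xi^g$ be obtained from $\xi$ by applying $g$ to $\xi_{k+1},\dots,\xi_N$. This preserves $\theta$ and replaces $\eta$ by $g\eta$.

Outside a null set of pairs $(A,\xi)$ the following conditions hold for all these $g$ and $\tau$:
\begin{itemize}
\item the formula $H_0=\Lambda(\theta)$ applies at $\xi^g$ and at ${\cal R}_k\xi^g$, and the two values agree;
\item $p'^{\,t}(1,g\eta)\ne0$, with $p'$ as in (\ref{Pp});
\item $\Phi_C$ is a local diffeomorphism at $\xi_k$.
\end{itemize}
The second condition excludes countably many values of $\eta$. The third holds almost everywhere because $\Phi_C$ is an analytic bijection.

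For $\zeta$ near $\zeta_0$, let $\psi(\zeta)$ be the value of $\Lambda$ when $\theta^k$ is replaced by the eigenangles of $C\rho_{\Phi_C^{-1}(\zeta)}$ and all other $\theta^j$ are kept. By (\ref{Pp}), $P(\tau)g\eta\to\zeta_0$ as $\tau\to1$. Corollary 3 shows that ${\cal R}_k$ changes only $\theta^k$, and gives
\[
\psi(P(\tau)g\eta)=\psi(\zeta_0)
\]
for all terms of our sequence close enough to $1$.

Let $w\perp\zeta_0$ be the gradient of $\psi$ at $\zeta_0$, and write
\[
P(\tau)=\frac{p\,p'^{\,t}}{\tau-1}+P^{(0)}+O(\tau-1).
\]
Note that $(0,w)^tp=0$. Differentiating the identity for $\psi$ at $\tau=1$ therefore gives $(0,w)^tP^{(0)}(1,g\eta)=0$.

By Proposition 4(a), $\eta$ is cyclic for $A_k$. Hence the vectors $(1,\pm A_k^n\eta)$ span $\R^{1+m}$, and $(0,w)^tP^{(0)}=0$. It follows that $P(\tau)^t(0,w)\to0$ as $\tau\to1$. But $P(\tau)^t$ preserves the Lorentz form, so $w=0$. By the submersion property in Step 2, $\partial\Lambda/\partial\theta^k=0$ almost everywhere, and hence everywhere.

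{\em Step 4: conclusion.} The differential of $H_0$ is a combination of the differentials of the coefficients of the characteristic polynomials of $A_0$ and $A_N$. By the Jacobian criterion, $H_0$ is algebraic over the field that these coefficients generate. Both polynomials are preserved by $B$ and by $F$, hence by $\Omega$. So $H=H_0\circ\Omega$ satisfies the same algebraic equation.
\qed

Let $m=2$ and let $A$ be a rotation. For odd $N$ the matrix $A_N$ is a reflection and contributes no invariant. For even $N$ it is a rotation, whose angle differs from that of $A$ by twice the sum of the exterior angles at every second vertex, up to sign. Applying Proposition 5 for each $q$, we see that every rational integral on Izosimov's space of polygons closed up to similarity depends algebraically on those listed in \cite{iz}.

\section{Concluding remarks}
The closure (\ref{cl}) answers Adler's question about boundary conditions for the discrete dynamics. It is isomonodromic rather than isospectral: the lengths move, and the preserved data are transcendental. All the limits above use $q<1$, so the paper makes no claim about closed polygons.

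Resonant polygons are covered by Proposition 2 and Corollary 2. The integrals and connection formulas were established only in the nonresonant case.

We have not studied the Poisson properties of $J$ and $\Omega$, or the differential-difference lattice of \cite{a2} which commutes with recutting. For that lattice the natural closure is $v_{j+N}(t)=qAv_j(t/q)$. It leads to a functional-differential equation, to which Proposition 1 may be applicable.

\begin{thebibliography}{99}
\bibitem{a1} V.E. Adler (1993) Recuttings of polygons, Funct. Anal. Appl. 27, 141--143
\bibitem{a2} V.E. Adler (1995) Integrable deformations of a polygon, Physica D 87, 52--57; arXiv:solv-int/9407004
\bibitem{tt} S. Tabachnikov, E. Tsukerman (2012) On the discrete bicycle transformation, arXiv:1211.2345
\bibitem{iz} A. Izosimov (2022) Polygon recutting as a cluster integrable system, arXiv:2201.12503
\bibitem{ess} P. Etingof, T. Schedler, A. Soloviev (1999) Set-theoretical solutions to the quantum Yang--Baxter equation, Duke Math. J. 100, 169--209
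\bibitem{lp} T. Lam, P. Pylyavskyy (2012) Total positivity in loop groups, I: Whirls and curls, Adv. Math. 230, 1222--1271
\bibitem{bi} G.D. Birkhoff (1913) The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations, Proc. Amer. Acad. Arts Sci. 49, 521--568
\bibitem{js} M. Jimbo, H. Sakai (1996) A $q$-analog of the sixth Painlev\'e equation, Lett. Math. Phys. 38, 145--154
\bibitem{kny} K. Kajiwara, M. Noumi, Y. Yamada (2002) Discrete dynamical systems with $W(A^{(1)}_{m-1}\times A^{(1)}_{n-1})$ symmetry, Lett. Math. Phys. 60, 211--219
\bibitem{ma} T. Mano (2010) Asymptotic behaviour around a boundary point of the $q$-Painlev\'e VI equation and its connection problem, Nonlinearity 23, 1585--1608
\bibitem{ors} Y. Ohyama, J.-P. Ramis, J. Sauloy (2020) The space of monodromy data for the Jimbo--Sakai family of $q$-difference equations, arXiv:2005.10122
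\bibitem{ro} P. Roffelsen (2023) On $q$-Painlev\'e VI and the geometry of Segre surfaces, arXiv:2305.17912
\bibitem{ltx} J. Lin, Q. Tang, X. Xu (2026) Monodromy and isomonodromy for linear $q$-difference systems with coefficient matrix $Ax+B$, arXiv:2608.29520
\bibitem{ve} A.P. Veselov (2003) Yang--Baxter maps and integrable dynamics, Phys. Lett. A 314, 214--221
\bibitem{gr} G. Gasper, M. Rahman (2004) Basic Hypergeometric Series, 2nd ed., Cambridge University Press
\bibitem{fr} I.B. Frenkel, N.Yu. Reshetikhin (1992) Quantum affine algebras and holonomic difference equations, Commun. Math. Phys. 146, 1--60
\bibitem{od} A. Odesskii (2003) Set-theoretical solutions to the Yang--Baxter relation from factorization of matrix polynomials and $\theta$-functions, Mosc. Math. J. 3, 97--103
\end{thebibliography}
\end{document}
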